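\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbf{Z}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\sone}{\mathbf{S}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\g}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ot}{\otimes}
\newcommand{\To}{\longrightarrow}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
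\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Monodromy and the Torus Action on Log Nearby Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achinger and Ogus expressed the monodromy and the $d_2$ differentials of the
nearby cycle complex of a saturated log analytic space over a log point in
terms of the log structure. We give a short proof of their theorem, with
integral coefficients. A family of compact tori acts on the Betti realization,
and the induced coaction reduces both formulas at once to degree one, where
they can be read off from a two-term complex. The argument also improves the
factor $q!$ in the formula for $d_2$ to a factor $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

When a family of complex varieties degenerates, the cohomology of a nearby
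fiber and its monodromy are controlled by the complex of nearby cycles. For a
proper log smooth family over a disc, this complex can be built from the log
special fiber alone \cite[\S8]{IKN}, by means of the Betti realization of Kato
and Nakayama \cite{KN}. It is then natural to ask how much of its structure
can be written down directly from the sheaf of monoids.

Let $f\colon X\to S$ be a saturated morphism of fine saturated log analytic
spaces, where $S$ is the split log point of a sharp monoid $P$. Let $Y$ be the
pullback of $X_{\log}$ to the universal cover of $S_{\log}$, and let
$\tau\colon Y\to X$ be the projection. The nearby cycle complex is
$\Psi:=R\tau_*\bz$, and the group $\mathsf I_P:=\Hom(P^\g,\bz(1))$ acts on it.
Its cohomology sheaves are the exterior powers of $E:=\cM^\g_{X/S}(-1)$.
Consecutive cohomology sheaves are linked by morphisms
\[
  \delta^q\colon \ext qE\To\ext{q-1}E[2],\qquad
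  \lambda^q_\gamma\colon \ext qE\To\ext{q-1}E[1]\quad(\gamma\in\mathsf I_P).
\]
The first gives the $d_2$ differential in the Leray spectral sequence of
$\tau$, and the second is the leading term of $\gamma-\id$.

The main theorem of Achinger and Ogus \cite[Theorem~4.2.2]{AO} computes these
morphisms from the ``log Chern class'' and ``log Kodaira--Spencer'' sequences
\begin{gather}
  0\To\bz(1)\To\cO_X\xrightarrow{\ \exp\ }\cM_X^\g/P^\g\To\cM^\g_{X/S}\To0,
  \label{chern.e}\\
  0\To P^\g\To\ocM_X^\g\To\cM^\g_{X/S}\To0. \label{ks.e}
\end{gather}
It says that $\delta^q$ agrees, after multiplication by $q!$, with contraction
against the class of \eqref{chern.e}, and that $(-1)^{q-1}\lambda^q_\gamma$ is
contraction against the class of \eqref{ks.e} pushed out along $\gamma$. The
two assertions have separate proofs in \cite{AO}. The first uses a Leibniz
rule in the derived category and an induction which loses a factor $q$ at the
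$q$th step. The second is proved with complex coefficients in the smooth case
by means of a filtered Steenbrink complex, and in general by comparing
extensions which arise from the cohomology of the group generated by $\gamma$.

We shall deduce both assertions from a single geometric fact. The tori
$\Hom(\cM^\g_{X/S,x},\sone)$, whose dimensions vary with $x$, form a space $T$
which is proper over $X$ and acts on $Y$. If $\Theta$ is the derived direct
image of $\bz$ from $T$ to $X$, the action gives a morphism
$\Psi\to\Theta\ot\Psi$. The cup product builds classes of degree $q$ from
classes of degree one, but this morphism goes the other way, and it contains
the contraction map $\ext qE\to\ext{q-1}E\ot E$ as a component. Hence
functoriality alone expresses $\delta^q$ and $\lambda^q_\gamma$ as the
contraction against their values for $q=1$, plus the corresponding invariant
of $\Theta$. The monodromy of $\Theta$ is trivial, and inversion on $T$ shows
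that its attachment maps are killed by $2$. The result is
Theorem~\ref{main.t}, which contains the theorem of Achinger and Ogus and
replaces $q!$ by $2$. The proof uses no induction on $q$, no Koszul complexes
and no group cohomology, and no result of \cite{AO} is assumed.

Several ingredients have earlier sources. The computation of the cohomology
sheaves is due to Kato and Nakayama \cite{KN}. The two-term complex used in
degree one is an equivariant form of \cite[(4.2.7)]{AO}, which goes back to
Steenbrink \cite{St}. For an extension of a group by a lattice, Charlap and
Vasquez \cite{CV1,CV2} decomposed $d_2$ into the differential of the split
extension and a product with the extension class; our formula for $\delta^q$
is an analog of theirs. The use of inversion is a case of the trick usually
attributed to Lieberman. It appears in \cite[Lemma~1.2]{PS}, where Petrov and
Skorobogatov treat the corresponding differentials for semiabelian varieties
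and, in degree one, for their torsors. Finally, Kubrak, Shuklin and Zakharov
\cite{KSZ} describe the entire direct image of $\bz$ along $X_{\log}\to X$ by
means of derived binomial rings, and they interpret this map homotopically as
a gerbe. Our argument needs only an ordinary continuous action.

We work in the complex analytic setting throughout, and do not treat the
Kummer \'etale variant sketched in \cite[\S6.3]{AO}.

\section{Homological preliminaries}

\subsection{Notation and conventions}

Let $D(X)$ be the bounded below derived category of abelian sheaves on a
topological space $X$. Tensor products in $D(X)$ are derived. Our signs are
those of \cite[\S2.1]{AO}; we list the rules that will be used.

\medskip\noindent{\bf Shifts and tensor products.}
The differential of $K[k]$ is $(-1)^kd$, and $\Hh^n(K[k])=\Hh^{n+k}(K)$ with
no sign. If $(u,v,w)$ is a distinguished triangle, so is
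$(u[k],v[k],(-1)^kw[k])$. For a flat sheaf $N$ we have
$N[k]\ot K=(N\ot K)[k]$. If $K$ and $L$ have flat cohomology sheaves, the
K\"unneth map $\Hh^*(K)\ot\Hh^*(L)\to\Hh^*(K\ot L)$ is an isomorphism, as one
sees on stalks.

\medskip\noindent{\bf Extensions.}
A two-term complex $[F'\to F]$ is placed in degrees $0$ and $1$. The class
$\xi\colon F''\to F'[1]$ of an exact sequence $0\to F'\to F\to F''\to0$ is the
morphism such that $\xi[-1]$ is given by the two projections
\begin{equation}\label{xi.e}
  F''[-1]\xleftarrow{\ \sim\ }[F'\to F]\To F'.
\end{equation}

\medskip\noindent{\bf Exterior powers.}
For a flat sheaf $E$ and $q\ge1$, we define
$\eta\colon\ext qE\to E\ot\ext{q-1}E$ by
\[
  \eta(e_1\wedge\dots\wedge e_q)=
  \sum_i(-1)^{i-1}e_i\ot(e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_q).
\]

\subsection{Attachment maps and monodromy maps}

For $K\in D(X)$ and $q\in\bz$ there is a distinguished triangle, functorial
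in $K$ \cite[1.3.3]{BBD},
\begin{equation}\label{tri.e}
  \Hh^{q-1}(K)[1-q]\xrightarrow{\ a\ }\tau_{[q-1,q]}K
  \xrightarrow{\ b\ }\Hh^q(K)[-q]
  \xrightarrow{\ \delta^q_K[-q]\ }\Hh^{q-1}(K)[2-q],
\end{equation}
whose last arrow is the only one making it distinguished. This defines the
\emph{attachment map} $\delta^q_K\colon\Hh^q(K)\to\Hh^{q-1}(K)[2]$.

By a \emph{pair} we mean an object $K$ of $D(X)$ with an endomorphism $\rho$
which induces the identity on the cohomology sheaves. A morphism of pairs is a
morphism in $D(X)$ commuting with the endomorphisms. Part (1) of the next lemma
is the definition of the monodromy map given in \cite[Lemma~2.3.1]{AO}.

\begin{lemma}\label{formal.l}
Let $(K,\rho)$ be a pair.
\begin{enumerate}
\item There is a unique $\lambda^q_K\colon\Hh^q(K)\to\Hh^{q-1}(K)[1]$ such that
\[
  \tau_{[q-1,q]}(\rho-\id)=a\circ\lambda^q_K[-q]\circ b.
\]
\item Both $\delta^q$ and $\lambda^q$ commute with morphisms of pairs.
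\item If $N$ is a flat sheaf and $N[-j]\ot K$ is given the endomorphism
$\id\ot\rho$, then
\[
  \delta^{j+1}_{N[-j]\ot K}=(-1)^j\,\id_N\ot\delta^1_K,\qquad
  \lambda^{j+1}_{N[-j]\ot K}=\id_N\ot\lambda^1_K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), we may work with objects $K,K'$ whose cohomology lies in
degrees $q-1$ and $q$. Write $\Hh^i$ and $\Hh'^i$ for their cohomology sheaves.
Every morphism from $D^{\le n}$ to $D^{>n}$ is zero, so the triangles
\eqref{tri.e} for $K'$ and for $K$ give exact sequences
\begin{gather*}
  0\to\Hom(K,\Hh'^{q-1}[1-q])\to\Hom(K,K')\to\Hom(\Hh^q,\Hh'^q),\\
  0\to\Hom(\Hh^q[-q],\Hh'^{q-1}[1-q])\to\Hom(K,\Hh'^{q-1}[1-q])
  \to\Hom(\Hh^{q-1},\Hh'^{q-1}).
\end{gather*}
Thus a morphism $K\to K'$ which vanishes on cohomology is $a'\circ L\circ b$
for a unique $L$. This proves (1). If $h\colon K\to K'$ is a morphism of pairs,
the uniqueness of $L$ for $h(\rho-\id)=(\rho'-\id)h$ proves (2) for $\lambda$.
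For $\delta$, statement (2) is the functoriality of \eqref{tri.e}. To prove (3),
take $q=1$ in \eqref{tri.e}, tensor with $N$, and shift by $-j$. No sign is
introduced in $a$, $b$ or $\rho$, and the third arrow is multiplied by
$(-1)^j$.
\end{proof}

\section{Logarithmic preliminaries}

\subsection{Notation and conventions}

From now on $P$ is a fine, saturated and sharp monoid, $S$ is the associated
split log point over $\bc$, and $f\colon X\to S$ is a saturated morphism of
fine saturated log analytic spaces. We also write $X$ for the underlying
topological space. The splitting gives a homomorphism $P^\g\to\cM_X^\g$, and
$\cM^\g_{X/S}$ is the quotient of $\cM_X^\g$ by $\cO_X^*$ and $P^\g$. Since $X$
has charts, this sheaf is locally generated by finitely many sections.

\medskip\noindent{\bf Saturation.}
We use the saturatedness of $f$ only through the following standard fact: for
$x\in X$ and $Q:=\ocM_{X,x}$, the map $\theta\colon P^\g\to Q^\g$ is injective
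with torsion free cokernel. Here is the reason. Let $Q'$ be the pushout of
$P\to Q$ along multiplication by $n\ge1$ on $P$. It is saturated by the
definition of a saturated morphism \cite{Ts}, and it is sharp, being a pushout
of sharp monoids along local homomorphisms. Hence the group
\[
  Q'^\g=(Q^\g\oplus P^\g)/\{(\theta(r),-nr):r\in P^\g\}
\]
is torsion free. If $ny=\theta(p)$, the class of $(y,-p)$ is torsion, so
$y=\theta(r)$ and $p=nr$ for some $r$. Thus the cokernel of $\theta$ is torsion
free. Taking $y=0$ shows that its kernel lies in $\bigcap_n nP^\g=0$.

\medskip\noindent{\bf The two classes.}
It follows that \eqref{chern.e} and \eqref{ks.e} are exact and that the stalks
of $E:=\cM^\g_{X/S}(-1)$ are free of finite rank. The class of \eqref{chern.e}
is the attachment map $\delta^1$ of the complex $[\cO_X\to\cM_X^\g/P^\g]$. For
$\gamma\in\mathsf I_P$, the pushout of \eqref{ks.e} along $\gamma$ has class
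$\gamma[1]\circ\xi$, where $\xi$ is the class of \eqref{ks.e}. Twisting these
by $\bz(-1)$, we obtain
\[
  \ch\colon E\To\bz[2],\qquad \kappa_\gamma\colon E\To\bz[1].
\]
For $q\ge1$ we define the contractions
\begin{align*}
  \ch^q&:=(\ch\ot\id)\circ\eta\colon\ \ext qE\To\ext{q-1}E[2],\\
  \kappa^q_\gamma&:=(\kappa_\gamma\ot\id)\circ\eta\colon\ \ext qE\To\ext{q-1}E[1].
\end{align*}

\medskip\noindent{\bf Functions with values in the circle.}
On any topological space $W$, the complex of sheaves of continuous functions
\[
  \cE_W:=\bigl[\,\cC_W(\br(1))\xrightarrow{\ \exp\ }\cC_W(\sone)\,\bigr]
\]
is a resolution of $\bz(1)$. A continuous map $\varphi\colon W\to\sone$ is a
$1$-cocycle of $\cE_W$, and so has a class $[\varphi]\in H^1(W,\bz(1))$. This
class is compatible with pullback, satisfies
$[\varphi\psi]=[\varphi]+[\psi]$, and vanishes if $\varphi$ has a continuous
logarithm. Its square is zero, since it is pulled back from $\sone$. If $W$ is
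a compact torus with character group $L$, the classes of the characters induce
isomorphisms $\ext q(L(-1))\cong H^q(W,\bz)$.

\subsection{The Betti realization and its torus}

Let $V:=\Hom(P^\g,\br(1))$ be the universal cover of $S_{\log}$, and let
$Y:=X_{\log}\times_{S_{\log}}V$. A point of $Y$ is a triple $(x,s,v)$, where
$x\in X$, $v\in V$, and $s\colon\cM^\g_{X,x}\to\sone$ is a homomorphism with
\[
  s(u)=u(x)/|u(x)|\quad(u\in\cO^*_{X,x}),\qquad s(p)=e^{v(p)}\quad(p\in P^\g).
\]
A local section $m$ of $\cM_X^\g$ defines a function
$\arg m\colon(x,s,v)\mapsto s(m)$. The topology of $Y$ is the coarsest for which
these functions and the projection to $X\times V$ are continuous. This
projection is proper, because $X_{\log}\to X$ is proper \cite[\S1]{KN}. An
element $\gamma\in\mathsf I_P$ acts on $Y$ by $(x,s,v)\mapsto(x,s,v+\gamma)$.

Let $T$ be the set of all $(x,t)$ with $x\in X$ and
$t\in T_x:=\Hom(\cM^\g_{X/S,x},\sone)$. A local section $m$ of $\cM^\g_{X/S}$
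defines a function $\chi_m\colon(x,t)\mapsto t(m)$. We give $T$ the coarsest
topology for which these functions and the projection $\pi\colon T\to X$ are
continuous.

\begin{lemma}\label{torus.l}
The map $\pi$ is proper. The formula $(x,t)\cdot(x,s,v):=(x,ts,v)$ defines a
continuous map $\mu\colon T\times_XY\to Y$ which commutes with $\mathsf I_P$ and
makes the fiber of $Y$ over each $(x,v)\in X\times V$ a torsor under $T_x$.
\end{lemma}

\begin{proof}
Suppose that $m_1,\dots,m_r$ generate $\cM^\g_{X/S}$ over an open set $U$. Every
local section is locally an integral combination of the $m_i$, so $\pi$ and the
$\chi_{m_i}$ embed $\pi^{-1}(U)$ in $U\times(\sone)^r$. The complement of the
image is the union, over $n\in\bz^r$, of the open sets
\[
  \bigl\{x:\text{the germ of }\textstyle\sum n_im_i\text{ at }x\text{ is zero}\bigr\}
  \times\bigl\{z:\textstyle\prod z_i^{n_i}\ne1\bigr\}.
\]
Hence $\pi$ is proper. The continuity of $\mu$ follows from the identity
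\begin{equation}\label{act.e}
  (\arg m)\circ\mu=\chi_m\cdot\arg m,
\end{equation}
and $\mu$ clearly commutes with $\mathsf I_P$. The fiber of $Y$ over $(x,v)$ is
the set of extensions to $\cM^\g_{X,x}$ of a given character of the subgroup
$\cO^*_{X,x}\oplus P^\g$. It is nonempty because $\sone$ is divisible, and so it
is a torsor under $T_x$.
\end{proof}

\section{Log nearby cycles}

\subsection{The cohomology sheaves}

Let $Z:=T\times_XY$, let $\zeta\colon Z\to X$ be the projection, and put
\[
  \Psi:=R\tau_*\bz,\qquad\Theta:=R\pi_*\bz.
\]
Let $\rho_\gamma$ be the automorphism of $\Psi$ given by pullback along the
action of $\gamma$ on $Y$.

If $m$ is $e^h$ with $h\in\cO_X$, or is $p\in P^\g$, then $\arg m$ has a
continuous logarithm, namely $i\im h$ or $v(p)$. Hence $m\mapsto[\arg m]$
defines a map $E\to\Hh^1(\Psi)$. In the same way $m\mapsto[\chi_m]$ defines a
map $E\to\Hh^1(\Theta)$. Pulling back from $T$ and from $Y$ gives a map
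$E\oplus E\to R^1\zeta_*\bz$. For $Y$, the following is the theorem of Kato and
Nakayama \cite{KN} in the relative form of \cite[Theorem~4.2.1]{AO}; the usual
proof applies to all three spaces.

\begin{proposition}\label{kn.p}
For every $q$, cup product induces isomorphisms
\[
  \sigma^q\colon\ext qE\xrightarrow{\ \sim\ }\Hh^q(\Psi),\qquad
  \ext qE\xrightarrow{\ \sim\ }\Hh^q(\Theta),\qquad
  \ext q(E\oplus E)\xrightarrow{\ \sim\ }R^q\zeta_*\bz.
\]
Each $\rho_\gamma$ induces the identity on $\Hh^q(\Psi)$.
\end{proposition}

\begin{proof}
Let $W$ be $Y$, $T$ or $Z$, and let $F$ be $E$, $E$ or $E\oplus E$ accordingly.
The projection to $X$ factors as
\[
  W\xrightarrow{\ g\ }X\times V'\xrightarrow{\ \pr\ }X,
\]
where $g$ is proper and $V'$ is $V$, $0$ or $V$. The fiber of $g$ over $(x,v)$
is a torsor under the torus with character group $F_x(1)$. After choosing an
origin in this fiber, the functions defining our classes become constant
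multiples of the corresponding characters. By proper base change, the map
$\pr^{-1}\ext qF\to R^qg_*\bz$ is therefore an isomorphism on every stalk.
Since $V'$ is a real vector space, $G\cong R\pr_*\pr^{-1}G$ for every sheaf $G$
on $X$ \cite[2.7.8]{KS}. The Leray spectral sequence of $\pr\circ g$ now gives
the isomorphisms. The last assertion holds because the functions $\arg m$ are
invariant under $\gamma$.
\end{proof}

\subsection{The formulas}

We identify the cohomology sheaves of $\Psi$ and $\Theta$ with $\ext qE$ by
Proposition~\ref{kn.p}. Let $\delta^q$ and $\lambda^q_\gamma$ be the attachment
and monodromy maps of the pair $(\Psi,\rho_\gamma)$, and let
$\epsilon^q:=\delta^q_\Theta$. Note that $\epsilon^q$ depends only on the abelian
sheaf $\cM^\g_{X/S}$.

\begin{theorem}\label{main.t}
Let $S$ be the split log point of a fine, saturated and sharp monoid $P$, and
let $f\colon X\to S$ be a saturated morphism of fine saturated log analytic
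spaces. For every $q\ge1$ the following identities hold in $D(X)$.
\begin{enumerate}
\item We have $\delta^q=\ch^q+\epsilon^q$, where $2\epsilon^q=0$ and
$\epsilon^1=0$. In particular
\[
  q!\,\delta^q=q!\,\ch^q.
\]
\item For every $\gamma\in\mathsf I_P$, we have
$\lambda^q_\gamma=(-1)^{q-1}\kappa^q_\gamma$.
\end{enumerate}
\end{theorem}

For $q=0$ all these morphisms have target zero. The proof occupies
Section~\ref{proof.s}. We first compare our notation with that of \cite{AO}.

\begin{remark}
The description of $\sigma^1$ as a boundary map involves a sign convention.
Our $\sigma^1$ is the map induced on $\Hh^1$ by the quasi-isomorphism
$[\cO_X\to\cM_X^\g/P^\g]\to\tau_{\le1}\Psi(1)$ of \cite[(4.2.7)]{AO}, which is the
normalization used there in the proof of the case $q=1$. Replacing $\sigma^1$ by
$-\sigma^1$ would change the signs of $\ch^q$ and $\kappa^q_\gamma$ in the theorem.
\end{remark}

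\begin{remark}
Let $0\to\bz\to B\to E\to0$ be the extension with class $\kappa_\gamma$. In
\cite{AO}, the morphism $\kappa^q_\gamma$ is introduced as the class of
\[
  0\To\ext{q-1}E\xrightarrow{\ 1\wedge-\ }\ext qB\To\ext qE\To0.
\]
This agrees with our definition. Indeed, the map
$\ext qB\to B\ot\ext{q-1}E$ induced by $\eta$ sends this sequence to the tensor
product of the first one with $\ext{q-1}E$, and it is the identity on the left
and $\eta$ on the right.
\end{remark}

\section{Proof of the formulas}\label{proof.s}

Fix $\gamma\in\mathsf I_P$.

\subsection{Degree one}

\begin{proposition}\label{one.p}
We have $\delta^1=\ch$ and $\lambda^1_\gamma=\kappa_\gamma$.
\end{proposition}

\begin{proof}
Consider the complex
\[
  A:=\bigl[\,\cO_X\oplus P^\g\To\cM_X^\g\,\bigr],\qquad d(h,p)=e^h\cdot p.
\]
Its cohomology sheaves are $\bz(1)$ and $\cM^\g_{X/S}$. Let $\rho$ act on $A$ by
$(h,p)\mapsto(h+\gamma(p),p)$ in degree $0$ and by the identity in degree $1$.
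Then $(A,\rho)$ is a pair. The formulas
\[
  (h,p)\longmapsto i\im h+v(p),\qquad m\longmapsto\arg m
\]
define a map of complexes $A\to\tau_*\cE_Y$, and hence a morphism
$A\to R\tau_*\cE_Y\cong\Psi(1)$. This is a morphism of pairs, since pullback
along $\gamma$ replaces $v(p)$ by $v(p)+\gamma(p)$ and fixes $\im h$ and
$\arg m$. It induces the identity on $\Hh^0$ and $\sigma^1$ on $\Hh^1$. By
Lemma~\ref{formal.l}, it suffices to compute $\delta^1_A$ and $\lambda^1_A$.

The projection $A\to[\cO_X\to\cM_X^\g/P^\g]$ induces the identity on
cohomology, so $\delta^1_A$ is the class of \eqref{chern.e}. The map $\rho-\id$
is the composition of maps of complexes
\[
  A\To[P^\g\to\ocM_X^\g]\To P^\g\xrightarrow{\ \gamma\ }\bz(1)\To A.
\]
The second complex is quasi-isomorphic to $\cM^\g_{X/S}[-1]$, and the first and
last arrows are the maps $b$ and $a$ of \eqref{tri.e}. By \eqref{xi.e}, the
second arrow is $\xi[-1]$, where $\xi$ is the class of \eqref{ks.e}. Thus
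$\lambda^1_A=\gamma[1]\circ\xi$.
\end{proof}

\subsection{The coaction and the general case}

\begin{proposition}\label{coact.p}
There is a morphism $\Delta\colon\Psi\to\Theta\ot\Psi$ with
$\Delta\circ\rho_\gamma=(\id\ot\rho_\gamma)\circ\Delta$ which is given on
cohomology sheaves by
\[
  e_1\wedge\dots\wedge e_q\longmapsto
  (e_1\ot1+1\ot e_1)\cdots(e_q\ot1+1\ot e_q),
\]
the product being taken in the graded tensor product $\ext*E\ot\ext*E$.
\end{proposition}

\begin{proof}
Pullback to $Z=T\times_XY$ followed by cup product gives a morphism
$k\colon\Theta\ot\Psi\to R\zeta_*\bz$. By Proposition~\ref{kn.p} and the K\"unneth
formula, it induces on cohomology the canonical isomorphism of graded algebras
$\ext*E\ot\ext*E\to\ext*(E\oplus E)$. Thus $k$ is an isomorphism, and we set
$\Delta:=k^{-1}\circ\mu^*$. Both $k$ and $\mu^*$ commute with $\gamma$, which acts
on $Z$ through $Y$. Finally, $\mu^*$ preserves cup products, and
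$\mu^*[\arg m]=[\chi_m]+[\arg m]$ by \eqref{act.e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.t}]
Put $j:=q-1$ and $N:=\ext jE$, and consider
\[
  K:=(\tau_{\ge j}\Theta)\ot\Psi,
\]
with the endomorphism $\id\ot\rho_\gamma$. By the K\"unneth formula this is a
pair, and
\[
  \Hh^{q-1}(K)=N,\qquad\Hh^q(K)=(N\ot E)\oplus\ext qE.
\]
Give $\Theta$ the identity endomorphism. There are three morphisms of pairs
\[
  c\colon\Psi\To K,\qquad u_1\colon N[-j]\ot\Psi\To K,\qquad u_2\colon\Theta\To K.
\]
Here $c$ is $\Delta$ followed by truncation of $\Theta$, the morphism $u_1$ comes
from $N[-j]=\Hh^j(\Theta)[-j]\to\tau_{\ge j}\Theta$, and $u_2$ comes from
$\Theta\to\tau_{\ge j}\Theta$ and the unit $\bz\to\Psi$. All three induce the
identity of $N$ on $\Hh^{q-1}$. On $\Hh^q$, the morphisms $u_1$ and $u_2$ induce
the inclusions of the two summands. Proposition~\ref{coact.p} therefore gives
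\[
  \Hh^q(c)=\Hh^q(u_1)\circ\eta'+\Hh^q(u_2),
\]
where
\[
  \eta'(e_1\wedge\dots\wedge e_q)=
  \sum_i(-1)^{q-i}(e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_q)\ot e_i.
\]
Thus $\eta'$ is $(-1)^{q-1}\eta$ with the two tensor factors interchanged.

Let $\phi$ stand for either $\delta$ or $\lambda$. Applying
Lemma~\ref{formal.l}(2) to $c$, and then to $u_1$ and $u_2$, we find
\[
  \phi^q_\Psi=\phi^q_K\circ\Hh^q(c)=\phi^q_{N[-j]\ot\Psi}\circ\eta'+\phi^q_\Theta.
\]
Now $\delta^q_\Theta=\epsilon^q$ and $\lambda^q_\Theta=0$. By
Lemma~\ref{formal.l}(3) and Proposition~\ref{one.p}, the two cases read
\begin{align*}
  \delta^q&=(-1)^{q-1}(\id_N\ot\ch)\circ\eta'+\epsilon^q=\ch^q+\epsilon^q,\\
  \lambda^q_\gamma&=(\id_N\ot\kappa_\gamma)\circ\eta'=(-1)^{q-1}\kappa^q_\gamma.
\end{align*}

Since $\delta^1=\ch$, we have $\epsilon^1=0$. The involution
$(x,t)\mapsto(x,t^{-1})$ of $T$ replaces $\chi_m$ by $\chi_m^{-1}$, so it acts on
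$\Hh^n(\Theta)=\ext nE$ by $(-1)^n$. The functoriality of attachment maps gives
$(-1)^q\epsilon^q=(-1)^{q-1}\epsilon^q$, that is, $2\epsilon^q=0$. As $q!$ is even
for $q\ge2$, it follows that $q!\,\epsilon^q=0$ for all $q\ge1$.
\end{proof}

\end{document}
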